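\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BS}{\mathcal{B}\Sigma}
\newcommand{\al}{\mathsf{alph}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mypar}[1]{\medskip\noindent\textbf{#1.}}

\title{A Shorter Way Up the First-Order\\ Quantifier Alternation Hierarchy on Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place and Zeitoun showed that membership is decidable for the fragments $\BS_2$ and $\Sigma_3$ of first-order logic on finite words, and that separation is decidable for $\Sigma_2$. We give a short proof of these results, including their equational characterization of $\BS_2$. Its difficult direction becomes a single induction of about one page, which compares two positions in a word. We use no factorization forests, Ramsey theory or well quasi-orders.
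\end{abstract}

\section{Introduction}

By the theorems of Sch\"utzenberger~\cite{Sch} and of McNaughton and Papert~\cite{MP}, an algorithm can tell whether a regular language has a first-order definition. It is much harder to tell how complicated such a definition has to be.

\mypar{Quantifier Alternation} The usual measure is the number of quantifier blocks, which gives the classes $\Sigma_i$ and their Boolean closures $\BS_i$. Membership in $\BS_2$ resisted for decades, until Place and Zeitoun~\cite{PZ} settled it together with membership in $\Sigma_3$. Their paper contains three main statements:
\begin{enumerate}[label=(\arabic*)]
\item a fixpoint algorithm for \emph{$\Sigma_2$-chains}, which decides separation for $\Sigma_2$;
\item a characterization of $\Sigma_{i+1}$ by $\Sigma_i$-chains, which then decides membership in $\Sigma_3$;
\item a decidable characterization of $\BS_2$ by an equation.
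\end{enumerate}
The third is by far the hardest.

\mypar{Contributions} We reprove all three statements. The only result that we import is the Ehrenfeucht--Fra\"iss\'e theorem.

The main simplification concerns (3). Given a morphism $\alpha$ and monoid elements $p,q$, we must show that $p\,\alpha(w)\,q$ depends only on the $\BS_2$-type of the word $w$. Read $w$ from the left, starting with $p$, and stop as soon as it becomes impossible to return to $p$. Do the same from the right with $q$. If the two scans overlap on a factor that runs through the alphabet many times, this factor provides an idempotent, and an equation applies at once. Otherwise, $w$ splits into boundedly many pieces, each of which has a smaller alphabet or sits in a strictly lower context. Equivalent words split in the same way, so induction applies.

For (1) and (2), we replace factorization forests by the removal of loops from a labeled sequence.

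\mypar{Organization} Section~\ref{sec:hier} states the main theorem, and Section~\ref{sec:hist} discusses earlier proofs. Sections~\ref{sec:tools} and~\ref{sec:chains} set up the tools. Statement~(2) is proved in Section~\ref{sec:generic} and Statement~(1) in Section~\ref{sec:comput}. Statement~(3) occupies Sections~\ref{sec:carac} and~\ref{sec:cuts}, which do not depend on Section~\ref{sec:comput}.

\section{The Quantifier Alternation Hierarchy}\label{sec:hier}

Let $A$ be a finite alphabet. We write $\al(w)$ for the set of letters of a word $w\in A^*$. First-order formulas speak about the positions of a word, using their order $<$ and one unary predicate per letter.

\mypar{Levels} The fragment $\Sigma_i$ consists of the positive Boolean combinations of prenex sentences whose quantifier prefix has the form $\exists^*\forall^*\exists^*\cdots$, with $i$ blocks. We use the same name for the class of languages it defines. The class $\Pi_i$ consists of the complements of these languages, $\Delta_i$ is $\Sigma_i\cap\Pi_i$, and $\BS_i$ is the Boolean closure of $\Sigma_i$.

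\mypar{Membership and Separation} For a class $\mathcal C$, \emph{membership} asks whether a given regular language lies in $\mathcal C$. \emph{Separation} asks, for regular $L_1,L_2$, whether $L_1$ is \emph{$\mathcal C$-separable} from $L_2$, meaning that some language of $\mathcal C$ contains $L_1$ and avoids $L_2$.

\begin{theorem}[Place and Zeitoun~\cite{PZ}]\label{thm:main}
Separation is decidable for $\Sigma_2$ and $\Pi_2$. Membership is decidable for $\BS_2$, $\Delta_3$, $\Sigma_3$ and $\Pi_3$.
\end{theorem}

We obtain this theorem as Corollaries~\ref{cor:three} and~\ref{cor:two}.

\section{History}\label{sec:hist}

\mypar{Lower Levels} The classes $\BS_i$ are the levels of the Straubing--Th\'erien hierarchy~\cite{PP}. Simon~\cite{Sim75} characterized $\BS_1$, and Knast~\cite{Kna} its variant with successor. Membership in $\Sigma_2$ is due to Arfi~\cite{Arf} and to Pin and Weil~\cite{PW97}.

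\mypar{Earlier Proofs} In~\cite{PZ}, Statements~(1) and~(2) rest on Simon's Factorization Forest Theorem~\cite{Sim90}. Statement~(3) requires three more sections. They analyze the runs of the fixpoint algorithm through chain trees, a chain graph and chain matrices, and use the Erd\H{o}s--Szekeres theorem and Ramsey's theorem for hypergraphs.

Place and Zeitoun later found two other routes to $\BS_2$, both through more general theorems that we do not reprove. The first solves separation for $\BS_2$, by a greatest fixpoint built on top of the theory for $\Sigma_2$~\cite{PZ21}. The second characterizes the Boolean polynomial closure operator~\cite{PZ24,PZ26}, and is the work closest to ours. The proof in~\cite{PZ24} covers languages by ``guarded patterns'', and needs a well quasi-order on patterns, obtained by a minimal bad sequence argument. The reworked version~\cite{PZ26} devotes one section to constructing covers, a second to the sufficiency of the equations, and a third to deducing the case of $\BS_2$. Our argument needs no such covers. We also mention a preprint~\cite{BCPS} that announces separation for all $\Sigma_i$ by profinite methods. It leaves the Boolean levels aside, and we do not use it.

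\mypar{Borrowed Ideas} Chains, junctures, alternation schemas and the fixpoint algorithm are from~\cite{PZ}, as are the arguments for Proposition~\ref{prop:generic} and for the easy directions of the three statements. Condition~(4) of Theorem~\ref{thm:carac} is a variant of the description of $\BS_2$ in~\cite{PZ24,PZ26}. Its first equation goes back to Almeida and Kl\'ima~\cite{AK}, and its second is Knast's equation within a fixed alphabet. Lemma~\ref{lem:sync} is a version for words of the concatenation principle of~\cite[Lemma~3.4]{PZ21}.

Comparing a left scan with a right scan is familiar from proofs of the theorems of Simon and Knast~\cite{Kli,KL}, and induction on a pair of contexts appears in~\cite{PZ23}. Arches are due to H\'ebrard~\cite{Heb}. Finally, the factorization used for Theorem~\ref{thm:transfer} is a standard step in proofs of the Factorization Forest Theorem.

\section{Tools}\label{sec:tools}

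This section collects classical facts, first on logic and then on monoids.

\subsection{Logical Tools: Ehrenfeucht--Fra\"iss\'e Preorders}

We define relations $\lesssim_i^k$ on $A^*$ by induction. If $i=0$ or $k=0$, then $u\lesssim_i^k v$ always holds. Otherwise, it holds when
\begin{itemize}
\item $v\lesssim_{i-1}^k u$, and
\item each factorization $u=u_1au_2$ with $a\in A$ is matched by a factorization $v=v_1av_2$ with $u_1\lesssim_i^{k-1}v_1$ and $u_2\lesssim_i^{k-1}v_2$.
\end{itemize}
This says that Duplicator wins the $k$-round game for $\Sigma_i$. Each $\lesssim_i^k$ is a preorder, it gets finer as $k$ grows, and the associated equivalence $\cong_i^k$ has finite index. The Ehrenfeucht--Fra\"iss\'e theorem (see~\cite{Tho,Str94}) states, for $i\ge1$, that \emph{a language is in $\Sigma_i$ if and only if it is upward closed for some $\lesssim_i^k$}. Hence a language is in $\BS_i$ if and only if it is a union of $\cong_i^k$-classes for some $k$.

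\begin{lemma}\label{lem:basic}
The following properties hold.
\begin{enumerate}[label=(\alph*)]
\item The preorder $\lesssim_i^k$ is compatible with concatenation.
\item If $m\ge1$ and $u_1\cdots u_m\lesssim_i^{k+m}v$, then $v=v_1\cdots v_m$ with $u_j\lesssim_i^kv_j$ for all $j$.
\item If $i,k\ge2$ and $u\lesssim_i^kv$, then $\al(u)=\al(v)$. If moreover $|u|\le1$, then $u=v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use induction on $i+k$, and match each position inside the corresponding factor. For (b), take $v_1=v$ if $i=0$ or $u_2\cdots u_m=\eps$. Otherwise, match the first letter of $u_2\cdots u_m$, and use (a) and induction on $m$. For (c), the relations $u\lesssim_i^2v$ and $v\lesssim_{i-1}^2u$ force $u$ and $v$ to have the same scattered subwords of length at most two.
\end{proof}

We shall use (a) without mention.

\begin{lemma}[Pumping]\label{lem:pump}
Let $i\ge1$ and $m,\ell,r\ge2^k-1$.
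\begin{enumerate}[label=(\alph*)]
\item We have $u^m\lesssim_i^ku^\ell$.
\item If $v\lesssim_{i-1}^ku$, then $u^m\lesssim_i^ku^\ell vu^r$.
\item If $\al(v)\subseteq\al(u)$, then $u^m\lesssim_2^ku^\ell vu^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a) and (b) by induction on $i+k$, the case $k=0$ being trivial. The reverse inequalities at level $i-1$ follow from (a) at that level, which is trivial if $i=1$. For (b), they read $u^\ell vu^r\lesssim_{i-1}^ku^{\ell+1+r}\lesssim_{i-1}^ku^m$.

Let $t=2^{k-1}-1$, and take a position of $u^m$ with $m_1$ whole copies of $u$ on its left and $m_2$ on its right. As $m_1+m_2\ge2t$, we may assume by symmetry that $m_2\ge t$. Match it with the same position in the copy of $u$ preceded by $\min(m_1,t)$ copies. At least $t$ copies follow this one in $u^\ell$. By induction, both the left parts and the right parts are related by $\lesssim_i^{k-1}$.

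In (c), $v$ is a scattered subword of $w=u^{|v|+1}$. Since $\eps$ is below every word for $\lesssim_1^k$, we get $v\lesssim_1^kw$. Then (a) and (b) give $u^m\lesssim_2^kw^m\lesssim_2^kw^\ell vw^r\lesssim_2^ku^\ell vu^r$.
\end{proof}

\subsection{Algebraic Tools: Monoids and the Pigeonhole Principle}

From now on, $\alpha:A^*\to M$ is a morphism \emph{onto} a finite monoid, and it is \emph{alphabet compatible}: $\alpha(w)$ determines $\al(w)$. Thus $\al(s)$ makes sense for $s\in M$. For $B\subseteq A$, we put
\[
M_B=\alpha(B^*)=\{s\in M\mid\al(s)\subseteq B\}.
\]
Given finitely many regular languages, one computes such a morphism recognizing all of them: take the product of their syntactic morphisms and of $\al$, and restrict the target to the image. For a single language, this is the \emph{alphabet completion} of its syntactic morphism. We fix $\omega\ge1$ such that $s^\omega$ is idempotent for all $s\in M$.

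\begin{lemma}[Pigeonhole]\label{lem:pigeon}
Let $N\ge1$.
\begin{enumerate}[label=(\alph*)]
\item In a monoid of size $N$, any product $s_1\cdots s_N$ equals $bec$, where $b,e,c$ are products of elements $s_j$, and $e$ is a nonempty product that is idempotent.
\item A finite sequence whose terms carry at most $N$ distinct labels can be divided into at most $N$ consecutive \emph{segments}, each with the same label on its first and last terms.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), choose $0\le j<\ell\le N$ with $s_1\cdots s_j=s_1\cdots s_\ell$. Let $b$ be this element, $e$ the idempotent power of $s_{j+1}\cdots s_\ell$, and $c=s_{\ell+1}\cdots s_N$. For (b), end the first segment at the last occurrence of the first label, and continue with one label fewer. A segment may have a single term.
\end{proof}

\mypar{Small Words and Arches} Let $B\subseteq A$ be nonempty. A word of $B^*$ is \emph{small} if it is a letter or if its alphabet is not $B$. In particular, $\eps$ is small. An \emph{arch} is a word of alphabet $B$ that is a product of two small words. Every word of $B^*$ is a product of arches followed by a small word: remove the shortest prefix of alphabet $B$ as long as there is one.

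\section{Chains and Junctures}\label{sec:chains}

We recall from~\cite{PZ} the two objects that record the preorders inside $M$.

\mypar{Chains} A tuple $(s_1,\dots,s_n)\in M^n$ is a \emph{$\Sigma_i$-chain} if, for every $k$, it is the image under $\alpha$ of a sequence $w_1\lesssim_i^k\cdots\lesssim_i^kw_n$. Its \emph{alternation} is the number of indices $j$ with $s_j\ne s_{j+1}$. The $\Sigma_i$-chains of length $n$ form a submonoid of $M^n$. Since a decreasing sequence of subsets of $M^n$ stabilizes, we have the following fact.

\begin{fact}\label{fct:stab}
Fix $i$ and $n$. For $k$ large enough, the image of every sequence $w_1\lesssim_i^k\cdots\lesssim_i^kw_n$ is a $\Sigma_i$-chain.
\end{fact}

\mypar{Junctures} Fix $n\ge1$. Theorem~\ref{thm:main} only needs $n=1$. The set $M\times2^{M^n}$ is a monoid for $(s,S)(t,T)=(st,ST)$. We write $(s,S)\subseteq(t,T)$ when $s=t$ and $S\subseteq T$. For a word $w$, let
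\[
T^k(w)=\{(\alpha(w_1),\dots,\alpha(w_n))\mid w\lesssim_2^kw_1\lesssim_2^k\cdots\lesssim_2^kw_n\},
\qquad J^k(w)=(\alpha(w),T^k(w)).
\]
These decrease as $k$ grows. Applying Lemma~\ref{lem:basic}(a) and (b) along a sequence gives
\begin{equation}\label{eq:prod}
J^k(u)J^k(v)\subseteq J^k(uv),\qquad J^{k+m}(u_1\cdots u_m)\subseteq J^k(u_1)\cdots J^k(u_m).
\end{equation}
A pair $(s,S)$ is a \emph{$\Sigma_2$-juncture} of length $n+1$ if, for every $k$, it has a \emph{$k$-witness}, that is, a word $w$ with $(s,S)\subseteq J^k(w)$. Thus $(s,s_1,\dots,s_n)$ is a $\Sigma_2$-chain exactly when $(s,\{(s_1,\dots,s_n)\})$ is a $\Sigma_2$-juncture.

\section{Generic Results: From Chains to Separation and Membership}\label{sec:generic}

The results of this section hold throughout the hierarchy. We start with two direct consequences of the definitions, and then prove Statement~(2).

\subsection{Separation for $\Sigma_i$ and Membership for $\BS_i$}

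\begin{proposition}\label{prop:generic}
Let $i\ge2$.
\begin{enumerate}[label=(\alph*)]
\item For $F_1,F_2\subseteq M$, the language $\alpha^{-1}(F_1)$ is $\Sigma_i$-separable from $\alpha^{-1}(F_2)$ if and only if $F_1\times F_2$ contains no $\Sigma_i$-chain.
\item Let $\alpha$ be the alphabet completion of the syntactic morphism of $L$. Then $L\in\BS_i$ if and only if $\alpha$ is constant on $\cong_i^k$-classes for some $k$, if and only if the $\Sigma_i$-chains have bounded alternation.
\end{enumerate}
\end{proposition}

\begin{proof}
A separator exists exactly when, for some $k$, the $\lesssim_i^k$-upward closure of $\alpha^{-1}(F_1)$ avoids $\alpha^{-1}(F_2)$. So (a) follows from Fact~\ref{fct:stab}.

The first equivalence in (b) holds because $\cong_i^k$ is a congruence, which preserves alphabets for $k\ge2$. If $\alpha$ is constant on $\cong_i^k$-classes, the number of classes bounds the alternation of chains, since an increasing sequence never returns to a class it has left. If there is no such $k$, then some pair $s\ne t$ has $\cong_i^k$-equivalent preimages for arbitrarily large $k$, and all tuples $(s,t,\dots,s,t)$ are $\Sigma_i$-chains.
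\end{proof}

\subsection{Membership for $\Sigma_{i+1}$}

Given $F\subseteq M$, write $s\le_Ft$ when $bsc\in F$ implies $btc\in F$ for all $b,c\in M$. This preorder is compatible with multiplication: it is the syntactic preorder of $\alpha^{-1}(F)$, read in $M$.

\begin{theorem}\label{thm:transfer}
Let $i\ge1$ and $F\subseteq M$. Then $\alpha^{-1}(F)$ is in $\Sigma_{i+1}$ if and only if
\begin{equation}\label{eq:transfer}
s^\omega\le_Fs^\omega ts^\omega\quad\text{for every $\Sigma_i$-chain $(t,s)$.}
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $\alpha^{-1}(F)$ is upward closed for $\lesssim_{i+1}^k$. Take $v\lesssim_i^ku$ with images $t,s$, and let $m=2^k\omega$. Lemma~\ref{lem:pump}(b) gives $u^m\lesssim_{i+1}^ku^mvu^m$, and \eqref{eq:transfer} follows.

Conversely, assume \eqref{eq:transfer}. Call a word $u$ \emph{$k$-safe} if $u\lesssim_{i+1}^kv$ implies $\alpha(u)\le_F\alpha(v)$. By Lemma~\ref{lem:basic}, words of length at most one are $2$-safe, and a product of $m$ words that are $k$-safe is $(k+m)$-safe. It suffices to find, for each $s\in M$, a rank at which all words of $\alpha^{-1}(s)$ are safe. We use descending induction on the ideal $MsM$. Choose $k\ge2$ such that Fact~\ref{fct:stab} applies to $\Sigma_i$-chains of length two, and all words $z$ with $M\alpha(z)M\supsetneq MsM$ are $k$-safe.

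Let $\alpha(u)=s$. Call a factor $z$ of $u$ \emph{low} if $M\alpha(z)M=MsM$; the other factors are $k$-safe. Removing the shortest nonempty low prefix as long as there is one, we get $u=z_1\cdots z_mz$, where $z$ is $k$-safe and each $z_j$ is low and $(k+2)$-safe. Label $z_j$ by $(\alpha(z_1\cdots z_j),\alpha(z_j))$, and form at most $|M|^2$ segments by Lemma~\ref{lem:pigeon}(b). We show that each segment is $(k+5)$-safe, so that $u$ is $(k+6+|M|^2)$-safe.

This is clear for a segment with one term. Consider a segment $z_jyz_\ell$ whose two ends have label $(p,r)$. Put $g=\alpha(y)r$, so that $pg=p$. We have $p=cr$ for some $c$. Since $MpM=MrM$, we also have $r=bpd$ for some $b,d$. Thus $r=(bc)rd=(bc)^\omega rd^\omega$, whence $r=(bc)^\omega r\in Mp$. It follows that $rg=r$. In particular, the segment has image $r$.

Now let $z_jyz_\ell\lesssim_{i+1}^{k+5}v$. Lemma~\ref{lem:basic}(b) gives $v=z'y'z''$ with $r\le_F\alpha(z')$, $r\le_F\alpha(z'')$ and $y\lesssim_{i+1}^{k}y'$. Then $y'\lesssim_i^ky$, so $(\alpha(y')r,g)$ is a $\Sigma_i$-chain. By \eqref{eq:transfer},
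\[
r=rg^\omega\le_Frg^\omega\,\alpha(y')r\,g^\omega=r\,\alpha(y')\,r\le_F\alpha(v).\qedhere
\]
\end{proof}

\section{Computing $\Sigma_2$-Chains}\label{sec:comput}

We describe the algorithm of~\cite{PZ}, and then prove it sound and complete.

\subsection{The Algorithm}

Every element of $M$ is a chain of length one. Suppose that the $\Sigma_2$-chains of length $n$ are known, and let $C_B$ be the monoid of those whose entries lie in $M_B$. For $n=1$, this is just $M_B$. Let $\Sat$ be the least subset of $M\times2^{M^n}$ that contains all pairs $(s,\{(s,\dots,s)\})$, is closed under products, is downward closed for $\subseteq$, and obeys the rule
\begin{equation}\label{eq:rule}
\text{if $(e,E)\in\Sat$ is idempotent and $B=\al(e)$, then $(e,EC_BE)\in\Sat$.}
\end{equation}
This finite set is computable by saturation.

\begin{theorem}\label{thm:sat}
The set $\Sat$ consists exactly of the $\Sigma_2$-junctures of length $n+1$. Hence the $\Sigma_2$-junctures and $\Sigma_2$-chains of any given length are computable.
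\end{theorem}

Proposition~\ref{prop:generic}(a) and Theorem~\ref{thm:transfer} then apply to $\Sigma_2$ and $\Sigma_3$. Taking complements handles the other classes below.

\begin{corollary}\label{cor:three}
Separation is decidable for $\Sigma_2$ and $\Pi_2$, and membership is decidable for $\Sigma_3$, $\Pi_3$ and $\Delta_3$.
\end{corollary}

\subsection{Soundness}

Fix $k$. The pairs having a $k$-witness include the initial pairs, and they form a downward closed set, which is closed under products by \eqref{eq:prod}. It remains to check Rule~\eqref{eq:rule}. Let $u$ be a $k$-witness of the idempotent $(e,E)$, and let $m=2^k$. Then $u^m$ is also a $k$-witness. Each $\bar c\in C_B$ belongs to $T^k(v)$ for some $v\in B^*$, and Lemma~\ref{lem:pump}(c) gives
\[
E\bar cE\subseteq T^k(u^mvu^m)\subseteq T^k(u^m).
\]
So $u^m$ is a $k$-witness of $(e,EC_BE)$. Therefore all elements of $\Sat$ are $\Sigma_2$-junctures.

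\subsection{Completeness}

We show by induction on $B\subseteq A$ that \emph{there is a rank $k$ such that $J^k(w)\in\Sat$ for all $w\in B^*$}. The case $B=A$ puts every $\Sigma_2$-juncture in $\Sat$.

If $|w|\le1$, then $J^2(w)$ is an initial pair by Lemma~\ref{lem:basic}(c). This settles $B=\emptyset$. For $B\ne\emptyset$, induction and \eqref{eq:prod} give $k\ge2$ such that $J^k(w)\in\Sat$ whenever $w$ is small or an arch. By Fact~\ref{fct:stab} and Lemma~\ref{lem:basic}(c), we may also assume that $T^k(w)\subseteq C_B$ for all $w\in B^*$. Let $N=|M\times2^{M^n}|$ and $k'=k+N$.

Call \emph{block} a product of $N$ arches. For each block $z$, we construct a set $H=H(z)$ such that
\begin{equation}\label{eq:block}
(\alpha(z),H)\in\Sat,\qquad T^{k'}(z)\subseteq H,\qquad HC_BH\subseteq H.
\end{equation}
Apply Lemma~\ref{lem:pigeon}(a) to the values of $J^k$ on the $N$ arches. With \eqref{eq:prod}, this gives $J^{k'}(z)\subseteq(b,X)(e,E)(c,Y)$. The three factors lie in $\Sat$, the middle one is idempotent with $\al(e)=B$, and $X,E,Y\subseteq C_B$. Take $H=XEC_BEY$. The first property follows from Rule~\eqref{eq:rule}. The other two hold because $E=EE$ and $C_B$ is a monoid.

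Now write $w\in B^*$ as $z_1\cdots z_mz$, where the $z_j$ are blocks and $z$ consists of fewer than $N$ arches and a small word. Then $J^{k'}(z)\in\Sat$ by \eqref{eq:prod}. Label $z_j$ by $(\alpha(z_1\cdots z_j),H(z_j))$, and form $h\le N$ segments by Lemma~\ref{lem:pigeon}(b). Let $y_1,\dots,y_h$ be their first blocks.

The image of the prefix of $w$ is the same after the first and after the last block of a segment. Going from left to right, we obtain $\alpha(w)=\alpha(y_1\cdots y_hz)$. Moreover, the segment $\sigma$ starting with $y_j$ satisfies $T^{k'+3}(\sigma)\subseteq H(y_j)$. Indeed, either $\sigma=y_j$, or \eqref{eq:prod} gives $T^{k'+3}(\sigma)\subseteq H(y_j)C_BH(y_j)$, and \eqref{eq:block} applies in both cases. By \eqref{eq:prod} again,
\[
J^{k'+N+4}(w)\subseteq(\alpha(y_1),H(y_1))\cdots(\alpha(y_h),H(y_h))\,J^{k'}(z)\in\Sat.
\]
The rank $k'+N+4$ does not depend on $w$. This proves Theorem~\ref{thm:sat}.\qed

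\begin{remark}
For $n=1$, the inclusion $T^k(w)\subseteq C_B$ holds as soon as $k\ge2$, so each step of the induction adds $2N+6$ to the rank. Hence, if two languages recognized by $\alpha$ are $\Sigma_2$-separable, a separator is the $\lesssim_2^k$-upward closure of the first one, for $k=2+|A|(2N+6)$ and $N=|M|2^{|M|}$.
\end{remark}

\section{Decidable Characterization of $\BS_2$}\label{sec:carac}

We now state the characterization of $\BS_2$ and prove its easy implications.

\mypar{Alternation Schemas} As in~\cite{PZ}, a triple $(s,s_1,s_2)\in M^3$ is an \emph{alternation schema} if there are $\Sigma_2$-junctures $(r_1,R_1)$, $(e,E)$, $(r_2,R_2)$ of length two, with $(e,E)$ idempotent, such that
\[
s=r_1er_2,\qquad\al(s)=\al(e),\qquad s_1\in R_1E,\qquad s_2\in ER_2.
\]
The theorem of~\cite{PZ} is the equivalence of the first three conditions below.

\begin{theorem}\label{thm:carac}
Let $\alpha:A^*\to M$ be the alphabet completion of the syntactic morphism of a regular language $L$. The following conditions are equivalent.
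\begin{enumerate}[label=(\arabic*)]
\item $L$ is in $\BS_2$.
\item The $\Sigma_2$-chains have bounded alternation.
\item For all alternation schemas $(s,s_1,s_2)$ and $(t,t_1,t_2)$ with $\al(s)=\al(t)$,
\begin{equation}\label{eq:schema}
(s_1t_1)^\omega s\,(t_2s_2)^\omega=(s_1t_1)^\omega s_1ts_2\,(t_2s_2)^\omega.
\end{equation}
\item For all $B\subseteq A$ and all idempotents $e,f\in M$ of alphabet $B$,
\begin{align}
d^\omega\,bec\,d^\omega&=d^{\omega+1}&&\text{for $t\in M_B$,\ $b,c\in M$,\ $d=betec$;}\label{eq:one}\\
g^\omega\,bfc\,h^\omega&=g^{\omega+1}h^{\omega+1}&&\text{for $b,b',c,c'\in M_B$,\ $g=ebfb'e$,\ $h=ec'fce$.}\label{eq:two}
\end{align}
\end{enumerate}
\end{theorem}

Condition (4) can be tested by inspecting $M$, which completes Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:two}
Membership is decidable for $\BS_2$.
\end{corollary}

Proposition~\ref{prop:generic}(b) gives $(1)\Leftrightarrow(2)$. We prove $(1)\Rightarrow(3)\Rightarrow(4)$ here, and $(4)\Rightarrow(1)$ in the next section. From now on, $\lesssim^k$ and $\cong^k$ stand for $\lesssim_2^k$ and $\cong_2^k$.

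\begin{proof}[Proof of $(1)\Rightarrow(3)$]
Let $\alpha$ be constant on $\cong^k$-classes, and put $m=2^k\omega$. Take $k$-witnesses $x_1,u,x_2$ of the three junctures that define $(s,s_1,s_2)$. The word $w=x_1u^mx_2$ has image $s$. Since $(e,E)$ is idempotent, \eqref{eq:prod} gives words $w_1,w_2$ with images $s_1,s_2$ such that $x_1u^m\lesssim^kw_1$ and $u^mx_2\lesssim^kw_2$. Define $z,z_1,z_2$ in the same way from $(t,t_1,t_2)$.

As $\al(z)=\al(u)$, Lemma~\ref{lem:pump}(c) yields $w\lesssim^kx_1u^mzu^mx_2\lesssim^kw_1zw_2$. Likewise, $z\lesssim^kz_1wz_2$. Hence
\[
(w_1z_1)^mw(z_2w_2)^m\ \lesssim^k\ (w_1z_1)^mw_1zw_2(z_2w_2)^m\ \lesssim^k\ (w_1z_1)^{m+1}w(z_2w_2)^{m+1}.
\]
The outer words are $\cong^k$-equivalent by Lemma~\ref{lem:pump}(a). So the first two words are equivalent as well, and applying $\alpha$ gives \eqref{eq:schema}.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(4)$]
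Both equations are instances of \eqref{eq:schema}. Every pair $(s,\{s\})$ is a $\Sigma_2$-juncture. With the notation of \eqref{eq:one}, so is $(bec,\{d\})$, by Lemma~\ref{lem:pump}(c). Thus $(bec\,d^\omega,d^{\omega+1},d^\omega)$ and $(d^\omega,d^\omega,d^\omega)$ are alternation schemas, with middle juncture $(d^\omega,\{d^\omega\})$. They give \eqref{eq:one}.

With the notation of \eqref{eq:two}, the triples $(ebfce,ebf,fce)$ and $(b'ec',b'e,ec')$ are alternation schemas, with middle junctures $(f,\{f\})$ and $(e,\{e\})$. For them, $s_1t_1=g$, $t_2s_2=h$ and $s_1ts_2=gh$. Since $ge=g$ and $eh=h$, they give \eqref{eq:two}.
\end{proof}

\section{Proof of Theorem~\ref{thm:carac}: Cuts}\label{sec:cuts}

Assume that \eqref{eq:one} and \eqref{eq:two} hold. The remaining implication $(4)\Rightarrow(1)$ is the case $B=A$, $p=q=1$ of the following proposition.

\begin{proposition}\label{prop:core}
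For all $B\subseteq A$ and $p,q\in M$, there is a rank $k$ such that for all $u,v\in B^*$,
\[
u\cong^kv\quad\Longrightarrow\quad p\,\alpha(u)\,q=p\,\alpha(v)\,q.
\]
\end{proposition}

We prove two short lemmas, and then the proposition.

\subsection{Two Lemmas}

The first lemma splits equivalent words into equivalent factors.

\begin{lemma}\label{lem:sync}
Let $u=w_1\cdots w_m$ and $u\cong^{k+m}v$. There are factorizations $u=u_1\cdots u_m$ and $v=v_1\cdots v_m$ with $w_j\lesssim^ku_j\cong^kv_j$ for all $j$.
\end{lemma}

\begin{proof}
Compare the finitely many factorizations of $u$ into $m$ factors componentwise by $\lesssim^k$. Pick a maximal one $(u_j)$ above $(w_j)$. Two applications of Lemma~\ref{lem:basic}(b) give $v=v_1\cdots v_m$ and $u=u'_1\cdots u'_m$ with $u_j\lesssim^kv_j\lesssim^ku'_j$. By maximality, $u'_j\lesssim^ku_j$.
\end{proof}

The second lemma concerns the words that lower a context for good. Given $B$, $p$ and $q$, let
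\[
D=\{w\in B^*\mid p\notin p\,\alpha(w)M_B\},\qquad D'=\{w\in B^*\mid q\notin M_B\,\alpha(w)\,q\}.
\]
Thus $p\,\alpha(w)M_B\subsetneq pM_B$ for $w\in D$, and $M_B\,\alpha(w)\,q\subsetneq M_Bq$ for $w\in D'$.

\begin{lemma}\label{lem:drop}
For $k$ large enough, $D$ and $D'$ are upward closed for $\lesssim^k$.
\end{lemma}

\begin{proof}
Equation~\eqref{eq:one} is left-right symmetric, so we only treat $D$. Let $G=\{s\in M_B\mid p\in psM_B\}$ and $F=M\setminus G$. Then $D=B^*\cap\alpha^{-1}(F)$. By Lemma~\ref{lem:basic}(c) and Theorem~\ref{thm:transfer}, it suffices to check \eqref{eq:transfer} for $i=1$.

Let $(t,s)$ be a $\Sigma_1$-chain and $e=s^\omega$, so that $\al(t)\subseteq\al(e)$. We must show that $betec\in G$ implies $bec\in G$. Clearly $bec\in M_B$. Choose $r\in M_B$ such that $d=betecr$ satisfies $pd=p$. By \eqref{eq:one}, with $cr$ in place of $c$,
\[
p=pd^{\omega+1}=pd^\omega\,becr\,d^\omega=p\,(bec)\,rd^\omega.
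\]
As $rd^\omega\in M_B$, we get $bec\in G$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:core}}

We use induction on the pair $(|B|,\ |pM_B|+|M_Bq|)$, ordered lexicographically. The case $B=\emptyset$ is trivial. Otherwise, choose $k\ge2$ large enough for Lemma~\ref{lem:drop} and for the finitely many triples that are smaller than $(B,p,q)$. Observe that
\begin{equation}\label{eq:small}
\text{if $z$ is small and $z\cong^kz'$, then $\alpha(z)=\alpha(z')$.}
\end{equation}
This is Lemma~\ref{lem:basic}(c) when $z$ is a letter, and the induction hypothesis for $(\al(z),1,1)$ otherwise.

Let $m=2|M|+1$. A \emph{cut} of a word $w\in B^*$ is a factorization $w=xz_1\cdots z_my$ in which all $z_j$ are small (possibly empty) and, writing $z=z_1\cdots z_m$,
\[
(y=\eps\ \text{ or }\ xz\in D)\qquad\text{and}\qquad(x=\eps\ \text{ or }\ zy\in D').
\]
If each factor of a cut is replaced by a word above it for $\lesssim^k$, the result is again a cut, by Lemmas~\ref{lem:basic}(c) and~\ref{lem:drop}.

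Let $u,v\in B^*$ with $u\cong^{k+m+2}v$. We show that $p\,\alpha(u)\,q=p\,\alpha(v)\,q$.

\mypar{Case 1: one of $u,v$ has a cut} Lemma~\ref{lem:sync} yields cuts $u=xz_1\cdots z_my$ and $v=x'z'_1\cdots z'_my'$ whose corresponding factors are $\cong^k$-equivalent. By \eqref{eq:small}, the two middle parts have the same image $s$. We claim that
\[
p\,\alpha(x)\,s\,\alpha(y)\,q\ =\ p\,\alpha(x)\,s\,\alpha(y')\,q\ =\ p\,\alpha(x')\,s\,\alpha(y')\,q.
\]
For the first equality, use the cut of $u$: either $y=y'=\eps$, or the triple $(B,\ p\,\alpha(x)s,\ q)$ is smaller and induction applies to $y\cong^ky'$. For the second, use the cut of $v$: either $x'=x=\eps$, or the triple $(B,\ p,\ s\,\alpha(y')q)$ is smaller and induction applies to $x\cong^kx'$.

\mypar{Case 2: neither $u$ nor $v$ has a cut} We first show that for any $w\in B^*$ without a cut, there are $s,t\in M_B$ and an idempotent $e$ of alphabet $B$ such that
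\begin{equation}\label{eq:center}
\alpha(w)=set,\qquad pseM_B=pM_B,\qquad M_Betq=M_Bq.
\end{equation}
Let $w_1$ be the longest prefix of $w$ outside $D$, and $w_2$ the longest suffix outside $D'$. They exist because $\eps$ lies in neither set. If $|w_1|+|w_2|<|w|$, then taking $x=w_1$, and the next letter as $z$, gives a cut. Hence $w=xzy$ with $xz=w_1$ and $zy=w_2$.

Factor $z$ into arches and a small word. If there were fewer than $|M|$ arches, then $z$ would be a product of $m-2$ small words. Moving into $z$ the last letter of $x$ and the first letter of $y$, whenever they exist, would give a cut, by maximality of $w_1$ and $w_2$. So there are at least $|M|$ arches. By Lemma~\ref{lem:pigeon}(a), $\alpha(z)=r_1er_2$ with $r_1,r_2\in M_B$ and $e$ an idempotent of alphabet $B$. Put $s=\alpha(x)r_1$ and $t=r_2\alpha(y)$. Since $xz\notin D$ and $zy\notin D'$, we have $p\in pseM_B$ and $q\in M_Betq$. This proves \eqref{eq:center}.

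Now write $\alpha(u)=set$ and $\alpha(v)=s'ft'$ as in \eqref{eq:center}, and put
\[
P=pse,\qquad Q=etq,\qquad P'=ps'f,\qquad Q'=ft'q.
\]
Since $PM_B=P'M_B$ and $M_BQ=M_BQ'$, there are $b,b',c,c'\in M_B$ with
\[
P'=Pb,\qquad P=P'b',\qquad Q'=cQ,\qquad Q=c'Q'.
\]
Then $g=ebfb'e$ satisfies $Pg=P$, and $h=ec'fce$ satisfies $hQ=Q$. By \eqref{eq:two},
\[
p\,\alpha(u)\,q=PQ=Pg^{\omega+1}h^{\omega+1}Q=Pg^\omega\,bfc\,h^\omega Q=P'fQ'=p\,\alpha(v)\,q.
\]
This proves Proposition~\ref{prop:core}, and with it Theorems~\ref{thm:carac} and~\ref{thm:main}.\qed

\section{Conclusion}

We have reproved the decidability of $\Sigma_2$-separation and of membership in $\BS_2$ and $\Sigma_3$, together with the characterizations behind them. For $\BS_2$, each of the two equations is used once. Equation~\eqref{eq:one} ensures that cuts pass to equivalent words, and Equation~\eqref{eq:two} handles the words that have none.

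Theorem~\ref{thm:main} extends to the signature enriched with successor and with the first and last positions. Indeed, each problem it lists for that signature reduces effectively to the same problem for the order alone~\cite{Str85,PW02,PZ15}, and these are the reductions quoted in~\cite{PZ}.

Our induction exploits the fact that there are finitely many subalphabets. We leave open whether cuts can also shorten the proof of the general characterization of Boolean polynomial closure~\cite{PZ26}, and thereby that of the decidability of $\BS_3$.

\begin{thebibliography}{99}\small

\bibitem{AK} J.~Almeida and O.~Kl\'ima. New decidable upper bound of the second level in the Straubing--Th\'erien concatenation hierarchy of star-free languages. \emph{Discrete Math. Theor. Comput. Sci.} 12(4):41--58, 2010.

\bibitem{Arf} M.~Arfi. Polynomial operations on rational languages. In \emph{STACS}, 198--206, 1987.

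\bibitem{BCPS} C.~Barloy, M.~Cadilhac, C.~Paperman and H.~Straubing. The alternation hierarchy of first-order logic on words is decidable. Preprint, arXiv:2501.14899, 2025.

\bibitem{Heb} J.-J.~H\'ebrard. An algorithm for distinguishing efficiently bit-strings by their subsequences. \emph{Theoret. Comput. Sci.} 82(1):35--49, 1991.

\bibitem{Kli} O.~Kl\'ima. Piecewise testable languages via combinatorics on words. \emph{Discrete Math.} 311(20):2124--2127, 2011.

\bibitem{Kna} R.~Knast. A semigroup characterization of dot-depth one languages. \emph{RAIRO Inform. Th\'eor.} 17(4):321--330, 1983.

\bibitem{KL} M.~Kufleitner and A.~Lauser. Around dot-depth one. arXiv:1103.1353, 2011.

\bibitem{MP} R.~McNaughton and S.~Papert. \emph{Counter-Free Automata}. MIT Press, 1971.

\bibitem{PP} D.~Perrin and J.-\'E.~Pin. First-order logic and star-free sets. \emph{J. Comput. System Sci.} 32(3):393--406, 1986.

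\bibitem{PW97} J.-\'E.~Pin and P.~Weil. Polynomial closure and unambiguous product. \emph{Theory Comput. Syst.} 30(4):383--422, 1997.

\bibitem{PW02} J.-\'E.~Pin and P.~Weil. The wreath product principle for ordered semigroups. \emph{Comm. Algebra} 30:5677--5713, 2002.

\bibitem{PZ} T.~Place and M.~Zeitoun. Going higher in first-order quantifier alternation hierarchies on words. arXiv:1707.05696, 2017; \emph{J. ACM} 66(2), 2019. Conference version in \emph{ICALP}, 2014.

\bibitem{PZ15} T.~Place and M.~Zeitoun. Separation and the successor relation. In \emph{STACS}, 662--675, 2015.

\bibitem{PZ21} T.~Place and M.~Zeitoun. Separation for dot-depth two. \emph{Log. Methods Comput. Sci.} 17(3), 2021. arXiv:1901.03361.

\bibitem{PZ23} T.~Place and M.~Zeitoun. All about unambiguous polynomial closure. \emph{TheoretiCS} 2, 2023. arXiv:2205.12703.

\bibitem{PZ24} T.~Place and M.~Zeitoun. Dot-depth three, return of the $\mathcal J$-class. In \emph{LICS}, 2024. arXiv:2401.16195.

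\bibitem{PZ26} T.~Place and M.~Zeitoun. A generic characterization of Boolean polynomial closure and application to the dot-depth hierarchy. arXiv:2612.08408, 2026.

\bibitem{Sch} M.-P.~Sch\"utzenberger. On finite monoids having only trivial subgroups. \emph{Inform. Control} 8(2):190--194, 1965.

\bibitem{Sim75} I.~Simon. Piecewise testable events. In \emph{Automata Theory and Formal Languages, 2nd GI Conference}, 214--222, 1975.

\bibitem{Sim90} I.~Simon. Factorization forests of finite height. \emph{Theoret. Comput. Sci.} 72(1):65--94, 1990.

\bibitem{Str85} H.~Straubing. Finite semigroup varieties of the form $\mathbf V*\mathbf D$. \emph{J. Pure Appl. Algebra} 36:53--94, 1985.

\bibitem{Str94} H.~Straubing. \emph{Finite Automata, Formal Logic, and Circuit Complexity}. Birkh\"auser, 1994.

\bibitem{Tho} W.~Thomas. An application of the Ehrenfeucht--Fra\"iss\'e game in formal language theory. \emph{M\'em. Soc. Math. France} 16:11--21, 1984.

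\end{thebibliography}
\end{document}
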